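\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\Sp}{\mathrm{Sp}_{2n}(\R)}
\newcommand{\Hit}{\mathrm{Hit}(S)}
\newcommand{\sHit}{\widehat{\mathrm{Hit}}(S)}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\newcommand{\bdry}{\partial_\infty\widetilde S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A symplectic splitting of the super Hitchin component]
{A symplectic splitting of\\ the $\OSp(1|2n)$--Hitchin component}
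\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hitchin component of a closed surface for the supergroup $\OSp(1|2n)$ is a symplectic supermanifold, equal to the super Teichm\"uller space when $n=1$. We show that every maximal geodesic lamination splits it as the symplectic product of the classical $\Sp$--Hitchin component and of a flat odd space, whose coordinates are explicit invariants of the triangles of the lamination. For $n=1$, this provides shear coordinates and Fenchel-Nielsen coordinates for closed super hyperbolic surfaces in which the super Weil-Petersson form has constant coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$. Its \emph{super Hitchin component} $\sHit$ is, up to a double covering, a component of the character variety
$$
\{\rho\colon\pi_1(S)\to\OSp(1|2n)\}/\OSp(1|2n)
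$$
of the orthosymplectic supergroup. It consists of those homomorphisms whose body, obtained by discarding all nilpotent terms, belongs to a classical Hitchin component $\Hit$ for the group $\Sp$. This is a supermanifold of dimension $(2g-2)n(2n+1)\,|\,n(4g-4)$, on which the Atiyah-Bott-Goldman construction \cite{AB,Gol} defines a symplectic form $\omega$. When $n=1$, it is the super Teichm\"uller space of super Riemann surfaces with a given spin structure \cite{CR,Nat}, and $\omega$ is the super Weil-Petersson form whose volumes are studied in \cite{SW,Nor}.

The case of a surface with punctures, and $n=1$, is well understood. Starting from an ideal triangulation, Bouschbacher \cite{Bou} and Penner-Zeitlin \cite{PZ} construct one even coordinate for each edge and one odd coordinate for each triangle. In these coordinates, the symplectic or Poisson structure has constant coefficients. This theory was extended to $\OSp(2|2)$ in \cite{IPZ}, and Huang, Penner and Zeitlin \cite{HPZ} single out the split simple supergroups as its natural setting.

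These constructions need the punctures. For closed surfaces and $n=1$, Natanzon \cite{Nat} parametrized super Teichm\"uller space by generators of super Fuchsian groups, and Stanford and Witten \cite{SW} computed its volume element from a pair of pants decomposition. However, we know of no global expression for $\omega$ comparable to the classical formulas of Wolpert \cite{Wol} and S\"ozen-Bonahon \cite{SB}, even for $n=1$. The present article supplies such an expression for every $n$.

We begin with the odd coordinates. The supergroup acts on a space with even basis vectors $e_{\pm1}$, \dots, $e_{\pm n}$ and one odd basis vector $e_0$. We will see that a point of $\sHit$ attaches an isotropic flag of this space to each point of the circle at infinity $\bdry$. Choose a maximal geodesic lamination $\lambda$ in $S$, and a preferred vertex in each of the $4g-4$ ideal triangles $T$ of $S-\lambda$. Lift $T$ to the universal cover $\wt S$, and list its vertices $x_1$, $x_2$, $x_3$ counterclockwise, starting from the preferred one. After conjugation, the flags at $x_1$ and $x_2$ are those defined by $(e_1,\dots,e_n)$ and $(e_{-1},\dots,e_{-n})$. The largest subspace of the flag at $x_3$ is then spanned by vectors
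\begin{equation}\label{eqn:NormalForm}
w_j=e_{-j}+\sum_{i=1}^n m_{ij}e_i+\theta_je_0,\qquad 1\leq j\leq n,
\end{equation}
where the $m_{ij}$ are even and the $\theta_j$ are odd. Let $\Delta_k$ be the determinant of $(m_{ij})_{k\leq i,j\leq n}$, with $\Delta_{n+1}=1$, and let $\Theta_k$ be obtained from this determinant by replacing its first row with $(\theta_k,\dots,\theta_n)$. The \emph{odd triangle invariants} of $T$ are
\begin{equation}\label{eqn:OddInvariant}
\mu_{T,k}=\frac{\Theta_k}{\sqrt{\Delta_k\Delta_{k+1}}},\qquad 1\leq k\leq n.
\end{equation}
Each of them is well defined up to a sign, which can be fixed once and for all.

\begin{thm}\label{thm:Main}
There is a unique retraction $r\colon\sHit\to\Hit$ such that the functions pulled back by $r$ Poisson commute with the odd triangle invariants. Together with these invariants, it defines an isomorphism of real-analytic supermanifolds
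$$
\sHit\longrightarrow\Hit\times\R^{0|n(4g-4)}.
$$
In addition, if $\omega_0$ is the Atiyah-Bott-Goldman form of $\Hit$,
$$
\omega=r^*\omega_0-\sum_T\sum_{k=1}^n d\mu_{T,k}\wedge d\mu_{T,k}.
$$
\end{thm}

The isomorphism is explicit. A representation $\rho$ is recovered from $r(\rho)$ by $n(4g-4)$ elementary deformations, each given by a convergent series, and $r(\rho)$ is obtained by undoing them; see Proposition~\ref{prop:Reconstruction}.

The classical term also has a simple expression. Bonahon and Dreyer \cite{BD} associate shearing and triangle invariants to the lamination $\lambda$, which determine a Hitchin representation in $\mathrm{PGL}_{2n}(\R)$. Bonahon, S\"ozen and Zeybek \cite{BSZ} prove that the symplectic form has explicit constant coefficients in the differentials of these invariants. By Theorem~\ref{thm:Main}, the same therefore holds for $\omega$, in terms of the Bonahon-Dreyer invariants of $r(\rho)$ and of the $\mu_{T,k}$. Here is the outcome for $n=1$, where each triangle carries a single odd invariant $\mu_T$.

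\begin{cor}\label{cor:RankOne}
Suppose that $n=1$.
\begin{enumerate}
\item Pull back by $r$ the shear coordinates $\sigma(e)$ associated to the branches $e$ of a train track carrying $\lambda$. With the $\mu_T$, they identify super Teichm\"uller space with the product of an open convex cone of dimension $6g-6$ and of $\R^{0|4g-4}$, and
$$
\omega=\tfrac14\sum_{s\text{ switch}}d\sigma(e_s^{\mathrm{left}})\wedge d\sigma(e_s^{\mathrm{right}})-\sum_Td\mu_T\wedge d\mu_T.
$$
The shear along an isolated leaf is the logarithm of the super cross-ratio of the adjacent quadrilateral.
\item If $\lambda$ contains a pair of pants decomposition $\gamma_1$, \dots, $\gamma_{3g-3}$, there are global coordinates $(L_i,t_i\,|\,\mu_T)$, where $L_i$ is the super length of $\gamma_i$, such that
$$
\omega=\tfrac12\sum_i dL_i\wedge dt_i-\sum_Td\mu_T\wedge d\mu_T.
$$
\end{enumerate}
\end{cor}

The second statement relies on a general property of lengths. For $\gamma\in\pi_1(S)$, let the \emph{super lengths} $\ell_1(\gamma)$, \dots, $\ell_n(\gamma)$ be the logarithms of the absolute values of the $n$ largest eigenvalues of $\rho(\gamma)$. They usually depend on the odd coordinates.

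\begin{thm}\label{thm:Lengths}
The super lengths extend continuously to geodesic currents. If the current $\kappa$ is supported in $\lambda$, then $\ell_k(\kappa)$ is the pull-back under $r$ of the classical length of $\kappa$. In particular, its Hamiltonian flow is the product of the classical flow and of the identity of $\R^{0|n(4g-4)}$.
\end{thm}

For $n=1$, the classical flow is an earthquake \cite{Ker}. Every measured lamination thus defines a super earthquake, which exists for all time.

\begin{rem}
In the smooth category, the mere existence of some product decomposition follows from Rothstein's structure theorem \cite{Rot}, since $\Hit$ is contractible. That argument depends on arbitrary functional choices and says nothing about the representations. The point of Theorem~\ref{thm:Main} is that the decomposition is explicit, and is determined by the lamination and its preferred vertices.
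\end{rem}

\begin{rem}
When $n\geq2$, the Bonahon-Dreyer invariants of a symplectic representation satisfy additional relations, which express its self-duality. We do not extract independent even coordinates from them. Any global Darboux coordinates for $\Hit$ do give, by Theorem~\ref{thm:Main}, global Darboux coordinates for $\sHit$.
\end{rem}

Theorem~\ref{thm:Main} is proved in \S\ref{sect:Proof}. The analytic work is done in \S\S\ref{sect:FlagMap}--\ref{sect:Hamiltonian}, where we construct the flag map and show that the Hamiltonian vector field of a triangle invariant is dual to three rays drawn in that triangle. Poisson brackets then become local, and the algebraic computation of \S\ref{sect:OddInvariants} shows that the $\mu_{T,k}$ generate a Clifford algebra. The splitting is a formal consequence of this property. Theorem~\ref{thm:Lengths} comes from \S\ref{sect:Lengths}.

Several of our tools come from the classical theory. The three rays are the barriers of Sun-Zhang \cite{SZ}, used for general laminations in \cite{BSZ}, and the corresponding deformations are odd versions of the eruptions of Sun-Wienhard-Zhang \cite{SWZ}. For Anosov representations in semisimple groups, brackets of invariants of the flag map were computed by Labourie \cite{Lab2} and Bridgeman-Labourie \cite{BL}. The latter authors use differential forms dual to geodesics, and prove commutation results for the triangle and length functions of a lamination. Our \S\ref{sect:Hamiltonian} and \S\ref{sect:Lengths} adapt that method to groups with a nilpotent part. For $n=1$, the function $\mu_T$ is the odd invariant of \cite{Bou,PZ}.

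\section{The super Hitchin component}\label{sect:Component}

\subsection{The orthosymplectic supergroup}\label{subsect:Group}

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be a finitely generated real Grassmann algebra, and let $\Lambda_+$ be its ideal of nilpotent elements. Reduction modulo $\Lambda_+$ is called \emph{taking the body}.

We describe a supermanifold by its $\Lambda$--points, which form an ordinary manifold for each $\Lambda$; see \cite{DM,Sac}. A function is then a family of analytic maps on $\Lambda$--points, natural in $\Lambda$, whose differentials are $\Lambda_0$--linear. Identities and orthogonality relations are always required to persist when $\Lambda$ is enlarged. To avoid signs, we study an odd function $\mu$ through the even functions $\eta\mu$, where $\eta\in\Lambda_1$ is a constant.

Consider
$$
W=\bigoplus_{i=1}^n(\Lambda_0e_i\oplus\Lambda_0e_{-i})\oplus\Lambda_1e_0,\qquad
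\langle x,y\rangle=\sum_{i=1}^n(x_iy_{-i}-x_{-i}y_i)+x_0y_0.
$$
Let $\fg$ be the Lie algebra of all matrices
$$
X=\begin{pmatrix}Z&v\\v^\flat&0\end{pmatrix},\qquad Z\in\mathfrak{sp}_{2n}(\Lambda_0),\quad v\in\Lambda_1^{2n},
$$
where the row $v^\flat$ is defined by $v^\flat x=\sum_i(v_ix_{-i}-v_{-i}x_i)$. The connected Lie group $G$ that it generates preserves $\langle\ ,\ \rangle$, and is the group of $\Lambda$--points of $\OSp(1|2n)$. It is an extension of $\Sp$ by a unipotent group. The supertrace gives an invariant symmetric $\Lambda_0$--bilinear form
$$
K(X,X')=\operatorname{Tr}ZZ'-2v^\flat v'.
$$

Let $H_k\in\fg$ send $e_{\pm k}$ to $\pm e_{\pm k}$ and kill the other basis vectors. These elements span the diagonal subalgebra $\mathfrak h$, and we denote the dual basis by $\eps_k$. The roots are the nonzero sums of one or two of the $\pm\eps_i$. A root is \emph{positive} if its term of smallest index has a positive coefficient. This gives a decomposition $\fg=\fn_-\oplus\mathfrak h\oplus\fn_+$, and we write $X_\pm$ for the component of $X$ in $\fn_\pm$. Two root spaces are $K$--orthogonal unless their roots are opposite.

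\subsection{Super Hitchin representations}\label{subsect:Representations}

Fix a hyperbolic metric on $S$, and write $\Gamma=\pi_1(S)$. Lift its holonomy to $\mathrm{SL}_2(\R)$, which amounts to choosing a spin structure, and compose with an irreducible representation $\mathrm{SL}_2(\R)\to\Sp$. The component of the character variety of $\Sp$ that contains the resulting \emph{Fuchsian point} is $\Hit$. We use the following classical facts.

\begin{enumerate}
\item The space $\Hit$ is a cell, and its representations have centralizer $\pm\Id$ \cite{Hit}.
\item These representations are Anosov with respect to the Borel subgroup \cite{Lab1}. In particular, they admit a continuous equivariant map from $\bdry$ to the real isotropic flags, which sends distinct points to transverse flags. Nontrivial elements of $\Gamma$ have real eigenvalues of distinct absolute values.
\item They are maximal \cite{BILW}. Namely, for a counterclockwise triple of points of $\bdry$, the symmetric matrix $(m_{ij})$ of \eqref{eqn:NormalForm} is definite, with a sign that is independent of the triple and of the representation.
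\end{enumerate}
The sign in (3) depends on the embedding of $\mathrm{SL}_2(\R)$, and we take it to be positive. The other choice amounts to reversing the orientation of $S$.

A \emph{super Hitchin representation} is a homomorphism $\rho\colon\Gamma\to G$ whose body represents a point of $\Hit$. By (1), (2) and Poincar\'e duality, the cohomology of the body with coefficients in $\mathfrak{sp}_{2n}(\R)$ or $\R^{2n}$ vanishes in degrees $0$ and $2$. These homomorphisms therefore form a supermanifold.

Conjugation by $-\Id\in\Sp$ fixes the classical representations but reverses the odd directions, so that the quotient is an orbifold. We remove this ambiguity in the usual way. Since $\Hit$ is contractible, its principal $\mathrm{PSp}_{2n}(\R)$--bundle of homomorphisms lifts to a principal $\Sp$--bundle. This defines a double covering of the space of super Hitchin representations, on which $G$ acts freely and properly. The quotient is the supermanifold $\sHit$.

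Its tangent space at $\rho$ is $H^1(S;\fg_{\Ad\rho})$. Its underlying manifold is $\Hit$, and its odd dimension is $\dim H^1(S;\R^{2n})=n(4g-4)$.

\subsection{The Atiyah-Bott-Goldman form}\label{subsect:Form}

A path of homomorphisms $\rho_t$ with $\rho_0=\rho$ defines a cocycle $u(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$. A partition of unity provides a smooth function $A\colon\wt S\to\fg$ such that
\begin{equation}\label{eqn:Primitive}
A(\gamma p)=u(\gamma)+\Ad\rho(\gamma)A(p).
\end{equation}
The closed equivariant form $a=dA$ represents the tangent vector to the path, and
$$
\omega(a,a')=\int_SK(a\wedge a').
$$
As in \cite{AB,Gol}, this form is closed because it is locally pulled back from a constant form on the space of connections, and it is nondegenerate by Poincar\'e duality. At a real point, the odd directions are orthogonal to $\Hit$. The restriction $\omega_0$ of $\omega$ to $\Hit$ is the classical form, normalized by the trace.

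For even functions $f$ and $h$, we define $X_f$ and the Poisson bracket by
$$
df(V)=\omega(V,X_f),\qquad\{f,h\}=X_fh.
$$
For an odd function $\mu$, the odd derivation $\{\mu,\cdot\}$ is defined by $X_{\eta\mu}=\eta\{\mu,\cdot\}$. Also, $d\mu\wedge d\mu$ denotes the form $(V,V')\mapsto2\,d\mu(V)\,d\mu(V')$, which is antisymmetric since both factors are odd.

\section{The flag map of a super Hitchin representation}\label{sect:FlagMap}

\subsection{Super flags}

Let $F_\pm$ be the flag whose $k$--th term $F_\pm^{(k)}$ is the $\Lambda_0$--span of $e_{\pm1}$, \dots, $e_{\pm k}$, for $1\leq k\leq n$. Let $\Flag$ be their common $G$--orbit. For $F=gF_+$, set
$$
\fb_F=\Ad g\,(\mathfrak h\oplus\fn_+),\qquad\fn_F=\Ad g\,(\fn_+).
$$
The tangent space of $\Flag$ at $F$ is $\fg/\fb_F$, and $K$ identifies its dual with $\fn_F=\fb_F^\perp$. A pair of flags with transverse bodies can be moved to $(F_+,F_-)$ by an element of $G$, which is unique up to a diagonal matrix.

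\subsection{Existence of the flag map}

Given $\rho$, choose a continuous family of norms $\|\ \|_p$ on the real vector space $\fg$, indexed by $p\in\wt S$, such that $\|\Ad\rho(\gamma)X\|_{\gamma p}=\|X\|_p$. Because $S$ is compact, the norms at nearby points are uniformly comparable, and $K$ is uniformly bounded with respect to them.

\begin{prop}\label{prop:FlagMap}
For every super Hitchin representation $\rho$, there is a unique continuous equivariant map $\xi_\rho\colon\bdry\to\Flag$ whose body is the classical flag map. It has the following properties.
\begin{enumerate}
\item The map $\xi_\rho$ depends analytically on $\rho$ for the uniform topology, and $\rho\mapsto\xi_\rho(x)$ is a morphism of supermanifolds for each $x$.
\item There are constants $C$, $c>0$ such that, if $t\mapsto p_t$ is a unit speed geodesic ray converging to $x$, then $\|\nu\|_{p_t}\leq Ce^{-ct}\|\nu\|_{p_0}$ for every $\nu\in\fn_{\xi_\rho(x)}$.
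\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma$ be nontrivial. The body of $\rho(\gamma)$ is conjugate to a diagonal matrix $D$ such that $\Ad D-\Id$ is invertible on every root space. By induction on the powers of $\Lambda_+$, it follows that $\rho(\gamma)$ is conjugate in $G$ to a diagonal matrix, and that it fixes exactly one flag above the attracting flag of its body. Since attracting fixed points are dense in $\bdry$, this proves uniqueness.

For existence, regard $W$ as a real vector space and set $d=\dim_\R\Lambda_0$. Let $\rho^t$ be obtained from $\rho$ by multiplying each generator of $\Lambda$ by $t$. For $t\neq0$, the representations $\rho^t$ and $\rho$ are conjugate in $\mathrm{GL}(W)$, by a linear map that preserves $\Flag$. The limit $\rho^0$ acts on $W$ as the sum of $d$ copies of a Hitchin representation and of a trivial representation. It is consequently Anosov with respect to flags of real subspaces of dimensions $d$, $2d$, \dots, $nd$.

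We now quote two results. Anosov representations form an open set, on which the boundary map varies continuously \cite[Th.~5.14]{GW}. In an analytic family, the boundary map varies analytically in a space of H\"older maps \cite[Th.~6.1]{BCLS}.

Thus, for $t$ small, $\rho^t$ has a boundary map with values in the manifold of real flags of the above dimensions. It is uniformly close to that of $\rho^0$, whose image is a compact subset of $\Flag$. By the first paragraph, it sends attracting fixed points into $\Flag$. Now $\Flag$ is an orbit of a real algebraic group, hence a locally closed submanifold. The whole image is therefore contained in $\Flag$. Conjugating back gives $\xi_\rho$, with its analytic dependence on $\rho$.

A chart $U\times\R^{0|q}$ of the space of homomorphisms is an analytic family, indexed by $U$, of representations with coefficients in the Grassmann algebra on $q$ generators. Their flag maps define a morphism $U\times\R^{0|q}\to\Flag$ for each $x$. At any $\Lambda$--point $\rho$ of the chart, the values of these morphisms are continuous in $x$ and equivariant. They are equal to $\xi_\rho(x)$ by uniqueness. This proves (1).

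For a classical Hitchin representation and $\nu\in\mathfrak{sp}_{2n}(\R)$, the estimate (2) is the Anosov property. The same decay holds for a vector $v$ of the Lagrangian subspace at $x$, since $vv^\flat$ is such an element $\nu$. In general, the powers of $\Lambda_+$ filter the bundle of the $\fn_{\xi_\rho(x)}$ over $T^1S$ by continuous subbundles that are invariant under the geodesic flow. The graded pieces are sums of the two classical bundles just considered. Over a compact base, an extension of uniformly contracted bundles is uniformly contracted, and (2) follows.
\end{proof}

From now on we write $\fb_x$ and $\fn_x$ for $\fb_{\xi_\rho(x)}$ and $\fn_{\xi_\rho(x)}$.

\subsection{Infinitesimal variation of the flag map}

Consider an analytic path $\rho_t$, the function $A$ of \eqref{eqn:Primitive}, and the derivative $\dot\xi(x)\in\fg/\fb_x$ of the flag map at $t=0$.

\begin{lem}\label{lem:VariationFlag}
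If $\nu\in\fn_x$, then $K(\nu,A(p))$ converges to $K(\nu,\dot\xi(x))$ as $p$ tends to $x$ while staying at bounded distance from a geodesic ray.
\end{lem}

\begin{proof}
Differentiating the equivariance of the flag map gives
$$
\dot\xi(\gamma x)=u(\gamma)+\Ad\rho(\gamma)\dot\xi(x)\pmod{\fb_{\gamma x}}.
$$
By \eqref{eqn:Primitive}, the difference $\dot\xi(x)-A(p)\in\fg/\fb_x$ is then an equivariant function of $(p,x)\in\wt S\times\bdry$. It is continuous by Proposition~\ref{prop:FlagMap}(1), and $\Gamma$ acts cocompactly on $\wt S\times\bdry$. Its norm at $p$ is therefore bounded. As a result, $K(\nu,\dot\xi(x)-A(p))=O(\|\nu\|_p)$, which tends to $0$ by Proposition~\ref{prop:FlagMap}(2).
\end{proof}

\section{The Hamiltonian vector field of a triangle invariant}\label{sect:Hamiltonian}

\subsection{Flag invariants}

Let $x_1$, \dots, $x_m$ be distinct points of $\bdry$. A \emph{flag invariant} at these points is a locally defined function
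$$
f(\rho)=\varphi\big(\xi_\rho(x_1),\dots,\xi_\rho(x_m)\big),
$$
where $\varphi$ is an even function on an open subset of $\Flag^m$ that is invariant under $\fg$. The partial differentials of $\varphi$ are elements $\nu_i\in\fn_{x_i}$, which we call the \emph{covectors} of $f$. Invariance means that $\sum_i\nu_i=0$. For a tangent vector $a=dA$, Lemma~\ref{lem:VariationFlag} gives
\begin{equation}\label{eqn:Period}
df(a)=\sum_iK(\nu_i,\dot\xi(x_i))=\sum_i\int_o^{x_i}K(\nu_i,a).
\end{equation}
Here the integrals are taken along geodesic rays issued from an arbitrary point $o\in\wt S$. The terms $K(\nu_i,A(o))$ have disappeared because $\sum_i\nu_i=0$.

\subsection{Barriers and eruption forms}\label{subsect:Barriers}

Suppose now that $m=3$, and that $x_1$, $x_2$, $x_3$ occur counterclockwise around an ideal triangle $\wt T$ with center $o$. The \emph{barrier} $\beta$ is the union of the three rays from $o$ to the vertices. It divides $\wt S$ into three sectors, which face the closed arcs
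$$
I_1=[x_1,x_2],\qquad I_2=[x_2,x_3],\qquad I_3=[x_3,x_1]
$$
of $\bdry$. Assign to these sectors the values
$$
J_1=\nu_1,\qquad J_2=\nu_1+\nu_2,\qquad J_3=0,
$$
so that the value increases by $\nu_i$ when the $i$--th ray is crossed counterclockwise.

Let $J\colon\wt S\to\fg$ be the average of this piecewise constant function against a smooth radial probability kernel supported in the unit ball. It is locally constant outside of the $1$--neighborhood of $\beta$. Far along the $i$--th ray, it has the form $J_{i-1}+\chi_i\nu_i$, with indices modulo $3$, where the real function $\chi_i$ increases from $0$ to $1$ across the ray.

\begin{lem}\label{lem:LimitJ}
If $y\in I_i$ and $Y\in\fb_y$, then $K(Y,J(p))=K(Y,J_i)$ for all $p$ far enough along a geodesic ray converging to $y$.
\end{lem}

\begin{proof}
If $y$ is in the interior of $I_i$, then eventually $J(p)=J_i$. If $y$ is a vertex $x_j$, then $J(p)-J_i$ is eventually a real multiple of $\nu_j$, which is orthogonal to $\fb_y$.
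\end{proof}

For $\gamma\in\Gamma$, set $\gamma_*J(p)=\Ad\rho(\gamma)J(\gamma^{-1}p)$. By Proposition~\ref{prop:FlagMap}(2), the norm $\|dJ\|_p$ decays exponentially with $d(o,p)$. The support of $dJ$ is covered by the balls of radius $2$ centered at the points of $\beta$ at integer distance from $o$. Each such ball contains a uniformly bounded number of points of any $\Gamma$--orbit. Therefore,
\begin{equation}\label{eqn:Summable}
\sup_{p\in\wt S}\ \sum_{\gamma\in\Gamma}\|d\gamma_*J\|_p<\infty.
\end{equation}
The series converges locally uniformly, and the same holds for the higher derivatives. We can thus define the \emph{eruption form}
$$
a_f=\sum_{\gamma\in\Gamma}d\gamma_*J,
$$
which is smooth, closed and equivariant.

\begin{lem}\label{lem:Hamiltonian}
The eruption form $a_f$ represents the Hamiltonian vector $X_f$.
\end{lem}

\begin{proof}
Let $a=dA$ be any tangent vector, and let $D_R$ be the disk of radius $R$ centered at $o$. We unfold the integral over $S$, as permitted by \eqref{eqn:Summable}, and apply Stokes' formula:
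$$
\omega(a,a_f)=\int_{\wt S}K(a\wedge dJ)=\lim_{R\to\infty}\int_{\partial D_R}K(A,dJ)
=\lim_{R\to\infty}\sum_{i=1}^3\int_{\partial D_R}K(A,\nu_i)\,d\chi_i.
$$
The $i$--th integral is an average of $K(A,\nu_i)$ over points within distance $1$ of the $i$--th ray. It converges to $K(\nu_i,\dot\xi(x_i))$ by Lemma~\ref{lem:VariationFlag}. The limit is $df(a)$ by \eqref{eqn:Period}.
\end{proof}

\subsection{Computing Poisson brackets}

\begin{lem}\label{lem:BracketSum}
Let $f$ be as above, and let $h$ be a flag invariant at points $y_1$, \dots, $y_m$, with covectors $\nu_j'$. For each $\gamma\in\Gamma$, choose indices $i(j)$ such that $y_j\in\gamma I_{i(j)}$, and set
$$
c_\gamma=\sum_jK\big(\nu_j',\Ad\rho(\gamma)J_{i(j)}\big).
$$
Then $\{f,h\}=\sum_\gamma c_\gamma$. In addition, $c_\gamma=0$ if one of the three arcs $\gamma I_i$ contains all the $y_j$.
\end{lem}

\begin{proof}
Apply \eqref{eqn:Period} to $h$ and to the form $a_f$. By \eqref{eqn:Summable} and the exponential decay of the $\nu_j'$, we can integrate term by term. In the term $d\gamma_*J$, the contributions of the base point cancel because $\sum_j\nu_j'=0$, and those of the points $y_j$ add up to $c_\gamma$ by Lemma~\ref{lem:LimitJ}. The last statement again follows from $\sum_j\nu_j'=0$.
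\end{proof}

Return to the maximal geodesic lamination $\lambda$, with preimage $\wt\lambda\subset\wt S$. A \emph{triangle invariant} of a component $T$ of $S-\lambda$ is a flag invariant at the vertices of a chosen lift $\wt T$.

\begin{prop}\label{prop:Locality}
Triangle invariants of distinct components of $S-\lambda$ Poisson commute. If $f$ and $h$ are triangle invariants of the same component, with covectors $\nu_i$ and $\nu_i'$, then
$$
\{f,h\}=K(\nu_1,\nu_2').
$$
\end{prop}

\begin{proof}
Let $f$ and $h$ be attached to $\wt T$ and $\wt T'$. If $\gamma\wt T\neq\wt T'$, then $\wt T'$ is contained in one of the three half-planes complementary to $\gamma\wt T$. Its vertices belong to one arc $\gamma I_i$, and $c_\gamma=0$. Since $\Gamma$ is torsion free, the stabilizer of an ideal triangle is trivial. The only remaining term thus occurs when $\wt T=\wt T'$ and $\gamma=1$. Using $x_1$, $x_3\in I_3$ and $x_2\in I_1$, it is equal to $K(\nu_2',\nu_1)$.
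\end{proof}

If we conjugate so that $\xi_\rho(x_1)=F_+$ and $\xi_\rho(x_2)=F_-$, the relation $\sum_i\nu_i=0$ gives $\nu_1=-(\nu_3)_+$ and $\nu_2=-(\nu_3)_-$. The formula becomes
\begin{equation}\label{eqn:LocalBracket}
\{f,h\}=K\big((\nu_3)_+,(\nu_3')_-\big)=K\big((\nu_3)_+,\nu_3'\big).
\end{equation}
In words, $\{f,h\}$ is the derivative of $h$ when the third flag is moved by $(\nu_3)_+$ and the first two are kept fixed.

\section{The odd triangle invariants}\label{sect:OddInvariants}

\subsection{A geometric description}

Normalize the flags of a triangle $T$ as $(F_+,F_-,E)$. By transversality, $E^{(n)}$ has a unique basis of the form \eqref{eqn:NormalForm}. The body of $(m_{ij})$ is positive definite by \S\ref{subsect:Representations}. Each $\Delta_k$ therefore has positive body, and \eqref{eqn:OddInvariant} makes sense.

Consider the isotropic submodule
$$
N_k=\operatorname{span}_{\Lambda_0}(e_1,\dots,e_{k-1},e_{-k-1},\dots,e_{-n}).
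$$
The quotient $N_k^\perp/N_k$ has basis $e_k$, $e_{-k}$, $e_0$. By Cramer's rule, $E^{(n)}\cap N_k^\perp$ is a line, whose image in this quotient is spanned by
\begin{equation}\label{eqn:ReducedLine}
s\,e_k+e_{-k}+\theta\,e_0,\qquad\text{with }s=\frac{\Delta_k}{\Delta_{k+1}}\text{ and }\theta=\frac{\Theta_k}{\Delta_{k+1}}.
\end{equation}
In this notation, $\mu_{T,k}=\theta/\sqrt s$.

The normalization can be changed by a diagonal matrix. If this matrix multiplies $e_k$ by $t$, it replaces $(s,\theta)$ by $(t^2s,t\theta)$, and it multiplies $\mu_{T,k}$ by the sign of $t$. These signs define a finite covering of the contractible space $\Hit$, and we choose one of its sheets. Then $\mu_{T,k}$ is an odd function on all of $\sHit$, and $\eta\mu_{T,k}$ is a triangle invariant.

\subsection{The case $n=1$}

\begin{lem}\label{lem:RankOne}
Let $n=1$, and let $\nu$ be the third covector of $\eta\mu_T$. When the line $E$ spanned by $(s,1,\theta)$ is moved by $\nu_+$, the derivative of $s$ is $0$ and the derivative of $\mu_T$ is $\frac12\eta$.
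\end{lem}

\begin{proof}
In the basis $e_1$, $e_{-1}$, $e_0$, the elements of $\fg$ are the matrices
$$
X=\begin{pmatrix}a&b&v\\c&-a&w\\-w&v&0\end{pmatrix}
$$
with $a$, $b$, $c$ even and $v$, $w$ odd, and
$$
K(X',X)=2a'a+b'c+c'b-2v'w+2w'v.
$$
Since $\theta^2=0$, moving $E$ by $X$ gives
\begin{align*}
\dot s&=2as+b-cs^2+(v-sw)\theta,\\
\dot\theta&=v-sw+(a-cs)\theta,\\
\dot\mu_T&=s^{-1/2}\big(v-sw-\tfrac12(bs^{-1}+cs)\theta\big).
\end{align*}
The identity $K(\nu,X)=\eta\dot\mu_T$ then shows that the entries of $\nu$ are
$$
a'=0,\quad b'=-\tfrac12s^{1/2}\eta\theta,\quad c'=-\tfrac12s^{-3/2}\eta\theta,\quad v'=\tfrac12s^{1/2}\eta,\quad w'=\tfrac12s^{-1/2}\eta.
$$
The component $\nu_+$ retains only $b'$ and $v'$. Substituting, we find that $\dot s=b'+v'\theta=0$ and $\dot\mu_T=s^{-1/2}v'=\frac12\eta$.
\end{proof}

\subsection{The Clifford relations}

\begin{prop}\label{prop:Clifford}
For every $n$,
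$$
\{\mu_{T,k},\mu_{T',l}\}=
\begin{cases}
\frac12&\text{if }T=T'\text{ and }k=l,\\
0&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Locality}, we can assume that $T=T'$. By symmetry of the bracket of odd functions, we can also assume that $k\leq l$. Let $\nu^k$ and $\nu^l$ be the third covectors of $\eta\mu_{T,k}$ and $\eta'\mu_{T,l}$.

We first locate $\nu^k$. Grade $\fg$ by the element
$$
h_k=\sum_{i<k}H_i-\sum_{j>k}H_j,
$$
whose top eigenspace in $W$ is $N_k$. The part of nonnegative degree is
$$
\mathfrak p_k=\mathfrak{gl}(N_k)\oplus\mathfrak s_k\oplus\mathfrak u_k.
$$
Here $\mathfrak s_k$ is the copy of $\mathfrak{osp}(1|2)$ with roots $\pm\eps_k$, $\pm2\eps_k$, and $\mathfrak u_k=\mathfrak p_k^\perp$ is the part of positive degree.

The subalgebra $\mathfrak p_k$ preserves $N_k$, and it acts on $N_k^\perp/N_k$ through $\mathfrak s_k$. On the other hand, $\mu_{T,k}$ depends on $E$ only through the line \eqref{eqn:ReducedLine}. Consequently, if $\bar\nu^k\in\mathfrak s_k$ is the covector of Lemma~\ref{lem:RankOne} for this line, the difference $\nu^k-\bar\nu^k$ is orthogonal to $\mathfrak p_k$. Namely,
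$$
\nu^k\in\bar\nu^k+\mathfrak u_k.
$$
In particular, every root occurring in $\nu^k$ is a sum of one or two elements of
$$
\Sigma_k=\{\eps_1,\dots,\eps_k,-\eps_k,\dots,-\eps_n\}.
$$

By \eqref{eqn:LocalBracket}, we need to compute $K(\nu_+^k,\nu_-^l)$. A positive root $\alpha$ can contribute only if $\alpha$ occurs in $\nu^k$ and $-\alpha$ occurs in $\nu^l$. Let $\eps_i$ be the term of smallest index in $\alpha$. Then $\eps_i\in\Sigma_k$ and $-\eps_i\in\Sigma_l$, so that $l\leq i\leq k$. This is impossible when $k<l$, and the bracket is $0$ in that case.

When $k=l$, we have $i=k$. A second term $\pm\eps_j$ with $j>k$ is excluded, since $\Sigma_k$ does not contain both $\eps_j$ and $-\eps_j$. Thus $\alpha$ is $\eps_k$ or $2\eps_k$, and only the components in $\mathfrak s_k$ contribute. Lemma~\ref{lem:RankOne} now gives $X_{\eta\mu_{T,k}}\mu_{T,k}=\frac12\eta$, as required.
\end{proof}

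\section{Super lengths of geodesic currents}\label{sect:Lengths}

We regard a geodesic current as a finite measure on $T^1S$ that is invariant under the geodesic flow and under the flip. A closed geodesic defines a current, by averaging arc length over its two orientations. The multiples of these currents are dense \cite{Bon1}.

For an oriented geodesic of $\wt S$ going from $y$ to $x$, choose $g\in G$ that sends $(F_+,F_-)$ to $(\xi_\rho(x),\xi_\rho(y))$. The element $\mathsf H_k=\Ad g\,(H_k)$ is independent of $g$, and belongs to $\fb_x\cap\fb_y$. It defines a continuous section of the adjoint bundle over $T^1S$, which depends analytically on $\rho$.

\begin{lem}\label{lem:LengthCurrents}
There are functions $\ell_k(\kappa)$ on $\sHit$, continuous and linear in the current $\kappa$, that extend the super lengths of closed curves. They satisfy
\begin{equation}\label{eqn:LengthDerivative}
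d\ell_k(\kappa)(a)=\tfrac12\int_{T^1S}K(\mathsf H_k,a)\,d\kappa.
\end{equation}
\end{lem}

\begin{proof}
For a closed geodesic $\gamma$, diagonalizing $\rho(\gamma)$ shows that the derivative of $\ell_k(\gamma)$ is $\frac12K(\mathsf H_k,u(\gamma))$. Since $\mathsf H_k$ is fixed by $\Ad\rho(\gamma)$, this is equal to $\frac12\int_\gamma K(\mathsf H_k,a)$ by \eqref{eqn:Primitive}. As $\ell_k(\gamma^{-1})=\ell_k(\gamma)$, we can average over the two orientations, which proves \eqref{eqn:LengthDerivative} for closed curves.

Let now weighted closed curves $\kappa_j$ converge to $\kappa$. In a chart, the integrands of \eqref{eqn:LengthDerivative} can be chosen to form an analytic family of continuous functions on $T^1S$. The differentials $d\ell_k(\kappa_j)$ consequently converge, locally uniformly, to the analytic form given by the right hand side. At the Fuchsian point, $\ell_k(\kappa_j)$ is $n-k+\frac12$ times the mass of $\kappa_j$, and converges as well.

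The manifold of $\Lambda$--points of $\sHit$ is connected. The functions $\ell_k(\kappa_j)$ therefore converge to an analytic function that satisfies \eqref{eqn:LengthDerivative}. It is natural in $\Lambda$ and has $\Lambda_0$--linear differential, since these properties pass to the limit. Integrating \eqref{eqn:LengthDerivative} along a path issued from the Fuchsian point shows that it is continuous and linear in $\kappa$.
\end{proof}

\begin{prop}\label{prop:LengthsCommute}
If $\kappa$ is supported in $\lambda$, then $\ell_k(\kappa)$ Poisson commutes with every triangle invariant.
\end{prop}

\begin{proof}
Let $f$ be a triangle invariant, and let $J$ be as in \S\ref{subsect:Barriers}. The lift of $\kappa$ is the product of arc length and of a measure $\wt\kappa$ on the set of oriented leaves $l$ of $\wt\lambda$. By \eqref{eqn:Summable}, we can unfold \eqref{eqn:LengthDerivative} for $a=a_f$ and apply Fubini's theorem:
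$$
\{f,\ell_k(\kappa)\}=\tfrac12\int\Big(\int_lK(\mathsf H_k,dJ)\Big)\,d\wt\kappa(l).
$$
A leaf $l$ does not cross the triangle $\wt T$, so its two endpoints belong to the same arc $I_i$. The element $\mathsf H_k$ is constant along $l$, and belongs to $\fb_y$ for each endpoint $y$. By Lemma~\ref{lem:LimitJ}, the inner integral is $K(\mathsf H_k,J_i)-K(\mathsf H_k,J_i)=0$.
\end{proof}

Lemma~\ref{lem:LengthCurrents} also gives exact asymptotics for the simple super length spectrum. The growth rate for once-punctured tori was obtained in \cite{HPZ}.

\begin{cor}
Fix a super Hitchin representation, a norm on $\Lambda$ and a nontrivial closed curve $\gamma_0$. The number of curves $\gamma$ in the mapping class group orbit of $\gamma_0$ with $\|\ell_k(\gamma)\|\leq L$ is asymptotic to a positive multiple of $L^{6g-6}$.
\end{cor}

\begin{proof}
Such an estimate holds for every continuous homogeneous function that is positive on nonzero currents \cite{ES}. The function $\|\ell_k(\cdot)\|$ is continuous and homogeneous by Lemma~\ref{lem:LengthCurrents}. It is positive because, by the Anosov property, the body of $\ell_k$ is bounded below by a positive multiple of hyperbolic length.
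\end{proof}

\section{Proof of the main theorem}\label{sect:Proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
List the odd triangle invariants as $\mu_1$, \dots, $\mu_q$, with $q=n(4g-4)$, and consider the odd derivations $D_i=2\{\mu_i,\cdot\}$ of the structure sheaf $\mathcal O$ of $\sHit$. Proposition~\ref{prop:Clifford} and the Jacobi identity give
$$
D_i\mu_j=\delta_{ij},\qquad D_iD_j+D_jD_i=0.
$$
The first relation shows that the $d\mu_i$ are independent. Since $q$ is the odd dimension of $\sHit$, the $\mu_i$ form a system of odd coordinates. In particular, they generate the ideal of nilpotent functions, whose quotient is the structure sheaf of $\Hit$.

Set $\Pi_i=\Id-\mu_iD_i$. Because $\mu_i^2=0$, this is an algebra homomorphism. It commutes with $D_j$ and $\Pi_j$ for $j\neq i$, and $D_i\Pi_i=0$. Every function can be written as
$$
f=\Pi_if+\mu_iD_if,
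$$
and this is its only decomposition $f=f'+\mu_if''$ with $D_if'=D_if''=0$. Repeating this for each $i$ gives
$$
\mathcal O=\mathcal O^D\otimes{\textstyle\bigwedge}[\mu_1,\dots,\mu_q],
$$
where $\mathcal O^D$ consists of the functions killed by all the $D_i$. Restriction to $\Hit$ is therefore an isomorphism from $\mathcal O^D$ to the structure sheaf of $\Hit$. Its inverse defines the retraction $r$, and also shows that $r$ is unique. The above decomposition of $\mathcal O$ says that $(r,\mu_1,\dots,\mu_q)$ is an isomorphism.

It remains to identify $\omega$. The sheaf $\mathcal O^D$ consists of even functions, and is closed under the bracket by the Jacobi identity. At a real point, the odd directions are orthogonal to $\Hit$. The bracket of two even functions thus restricts to the classical bracket of their restrictions. It follows that
$$
\{r^*f,r^*h\}=r^*\{f,h\},\qquad\{\mu_i,r^*f\}=0,\qquad\{\mu_i,\mu_j\}=\tfrac12\delta_{ij}.
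$$
These are also the brackets defined by $r^*\omega_0-\sum_id\mu_i\wedge d\mu_i$. Indeed, for this form, the pairing of a vector $V$ with $\frac12\eta\,\partial/\partial\mu_i$ is $-d\mu_i(V)\,\eta=\eta\,d\mu_i(V)$. Two symplectic forms with the same Poisson bracket are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lengths}]
The extension to currents is Lemma~\ref{lem:LengthCurrents}. If $\kappa$ is supported in $\lambda$, Proposition~\ref{prop:LengthsCommute} shows that $\ell_k(\kappa)$ belongs to $\mathcal O^D$. It is consequently the pull-back of its restriction to $\Hit$, which is the classical length. The statement about flows follows from Theorem~\ref{thm:Main}.
\end{proof}

\subsection{Reconstructing a representation from its coordinates}

\begin{prop}\label{prop:Reconstruction}
Let $\rho$ be a super Hitchin representation and let $\eta\in\Lambda_1$. Let $J$ be associated to $f=2\eta\mu_{T,k}$ as in \S\ref{subsect:Barriers}. Choose $p_0\in\wt S$, and set
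$$
u(\gamma)=\sum_{\delta\in\Gamma}\big(\delta_*J(\gamma p_0)-\delta_*J(p_0)\big),\qquad
\rho'(\gamma)=\big(\Id+u(\gamma)\big)\rho(\gamma).
$$
Then $\rho'$ is a super Hitchin representation with $r(\rho')=r(\rho)$. Its odd invariants are those of $\rho$, except that $\mu_{T,k}$ is increased by $\eta$.
\end{prop}

\begin{proof}
The series converges by \eqref{eqn:Summable}, and $u(\gamma)=\int_{p_0}^{\gamma p_0}a_f$ is the cocycle of $X_f$. All entries of $u$ are multiples of $\eta$, and $\eta^2=0$. Hence $\Id+u(\gamma)=\exp u(\gamma)$ belongs to $G$, and the cocycle relation shows that $\rho'$ is a homomorphism. For the same reason, Taylor's formula stops at the first order, and
$$
h(\rho')=h(\rho)+X_fh(\rho)
$$
for every function $h$. Now $X_f=2\eta\{\mu_{T,k},\cdot\}$. It sends $\mu_{T,k}$ to $\eta$, and kills $\mathcal O^D$ as well as the other odd invariants.
\end{proof}

The points where all odd invariants vanish are exactly those represented by homomorphisms into $\mathrm{Sp}_{2n}(\Lambda_0)$. Applying Proposition~\ref{prop:Reconstruction} once for each pair $(T,k)$ therefore takes us from $r(\rho)$ to $\rho$, or from $\rho$ to $r(\rho)$.

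\subsection{The super Teichm\"uller space}

\begin{proof}[Proof of Corollary~\ref{cor:RankOne}]
The classical shear coordinates identify Teichm\"uller space with an open convex cone in the space of solutions of the switch relations \cite{Bon2}. By \cite{SB}, and with the left-right conventions of \cite{BSZ}, the symplectic form normalized by the Killing form is $\sum_sd\sigma(e_s^{\mathrm{left}})\wedge d\sigma(e_s^{\mathrm{right}})$. The Killing form of $\mathfrak{sl}_2(\R)$ is four times the trace form, and the formula of (1) follows from Theorem~\ref{thm:Main}.

Next, we note that $\mu_T$ is independent of the preferred vertex, up to sign. Indeed, we can normalize the three lines so that they are spanned by $e_1$, $e_{-1}$ and $(1,1,\mu_T)$. They are then cyclically permuted by the element
$$
\begin{pmatrix}1&1&\mu_T\\0&1&0\\0&\mu_T&1\end{pmatrix}
\begin{pmatrix}0&1&0\\-1&0&0\\0&0&1\end{pmatrix}\in G.
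$$

Let an isolated leaf $x_1x_2$ of $\wt\lambda$ separate two triangles $\wt T$ and $\wt T'$, with third vertices $x_3$ and $x_4$. If $v_i$ spans $\xi_\rho(x_i)$, the logarithm of the super cross-ratio is the flag invariant
$$
z=\log\left|\frac{\langle v_1,v_4\rangle\langle v_2,v_3\rangle}{\langle v_1,v_3\rangle\langle v_2,v_4\rangle}\right|.
$$
With the appropriate order of the vertices, it restricts to the classical shear on $\Hit$. It therefore suffices to show that $z$ commutes with the odd invariants.

In Lemma~\ref{lem:BracketSum}, the four points lie in a single arc for every triangle of $\wt S-\wt\lambda$ other than $\wt T$ and $\wt T'$. Consider the term of $\wt T$. By the previous paragraph we can take $x_1$ as its preferred vertex, and we normalize so that $v_1=e_1$, $v_2=e_{-1}$ and $v_3=(s,1,\theta)$. The points $x_1$, $x_2$, $x_4$ belong to $I_1$, and $x_3$ belongs to $I_3$. The term is then the derivative of $z$ when only the third line is moved, by $J_3-J_1=(\nu_3)_+$. This is the derivative of $\log s$, which is $0$ by Lemma~\ref{lem:RankOne}. The term of $\wt T'$ vanishes by symmetry. This completes the proof of (1).

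For (2), let $L_i$ and $t_i$ be the pull-backs under $r$ of the Fenchel-Nielsen lengths and twists. Wolpert's formula \cite{Wol} reads $\omega_0=\frac12\sum_idL_i\wedge dt_i$ in our normalization, for the appropriate direction of twisting. The expression for $\omega$ then follows from Theorem~\ref{thm:Main}. Finally, Theorem~\ref{thm:Lengths} shows that $L_i=2\ell_1(\gamma_i)$, which is the super length of the closed geodesic $\gamma_i$.
\end{proof}

\end{document}
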